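\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\title{A short proof of the scaling limit for the genealogy\\
of near-critical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run a near-critical continuous-time Galton-Watson process up to a large time
$T$, and sample $k$ of the living particles. How are they related? Harris,
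Johnston and Roberts showed that their genealogy has a scaling limit, with the
topology of Kingman's coalescent and an explicit law for the split times. We
give a short, self-contained proof under the same hypotheses. A comparison with
a birth-death process bounds the density of the sampled tree from below, and
this is enough because the mass of the lower bound tends to one. The proof uses
no spines, truncation, higher moments or Yaglom theorem. It gives convergence
in total variation, and it allows the offspring mean to approach one at any
speed.
\end{abstract}

\section{Introduction}

Consider a population founded by a single particle, in which each particle dies
at rate $r$ and leaves a random number of children, distributed as $L$. Write
$N_t$ for the population size at time $t$. Given that $N_T\ge k$, draw $k$
distinct particles uniformly from the population at time $T$ and follow their
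ancestral lines back to the founder. We would like to know the law of the
resulting tree when $T$ is large.

The simplest example is $k=2$, where the tree is described by the time $S$ at
which the two lines separate. If $L$ has mean $1$ and finite positive variance,
then for $s\in(0,1)$,
\[
\lim_{T\to\infty}\P(S/T\ge s\,|\,N_T\ge2)
=\frac{2(1-s)}{s^2}\Big(\log\frac1{1-s}-s\Big).
\]
Versions of this formula are due to Durrett \cite{durrett} and Athreya
\cite{athreya}, and O'Connell \cite{oconnell} found its analogue when the mean
of $L$ is $1+\mu/T+o(1/T)$. The main theorem of Harris, Johnston and Roberts
\cite{HJR} treats every $k$ in this near-critical setting. Their proof changes
measure so that the sample becomes a system of $k$ spines, and then analyses
the spines and the population around them.

Our aim is to prove the same theorem by a much shorter route. Since we are
dealing with probability measures, it suffices to find a lower bound on the law
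of the sampled tree that has nearly full mass. We may therefore discard all
non-binary trees without estimating their probability. On binary trees there is
an exact density, due to Johnston \cite{johnston}, which we derive by a brief
induction. A monotonicity argument bounds this density from below, at each
finite $T$, by an explicit function. The only asymptotic fact about the
branching process that we then need is that it is unlikely to survive for a
long time.

Section \ref{sec:results} contains the statements, and Section
\ref{sec:discussion} relates the argument to earlier work. We obtain the exact
density in Section \ref{sec:density} and the comparison with birth-death
processes in Section \ref{sec:BD}. These are combined in Section
\ref{sec:limit}. One elementary integral is left to the appendix.

\section{Results}\label{sec:results}

Particles are labelled by finite words: the founder is $\emptyset$, and the
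children of $u$ are $u1,\ldots,uL_u$. Lifetimes are exponential with parameter
$r>0$, the $L_u$ are copies of $L$, and all these variables are independent. We
write $\tau_u$ for the time at which $u$ is replaced by its children, and
$u\wedge v$ for the most recent common ancestor of $u$ and $v$. The set $\Nc_t$
of particles alive at time $t$ has size $N_t$, and we arrange it from left to
right in lexicographic order.

Fix $k\ge2$. When $N_T\ge k$, let $U_1,\ldots,U_k$ be a uniform sample without
replacement from $\Nc_T$. For $t\in[0,T]$, let $\mathcal P_t$ be the partition
of $\{1,\ldots,k\}$ that groups the sampled particles according to their
ancestor in $\Nc_t$. The \emph{split times} are
\[
S_i=\inf\{t:\mathcal P_t\text{ has more than $i$ blocks}\},
\qquad i=1,\ldots,k-1,
\]
and $\tilde S_1,\ldots,\tilde S_{k-1}$ are the same times listed in uniformly
random order. With $S_0=0$ and $P_i=\mathcal P_{S_i}$, the topology of the tree
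is recorded by $\mathcal H=\sigma(P_0,\ldots,P_{k-1})$.

\subsection{The scaling limit for near-critical processes}

The rate $r$ is fixed, but the law of $L$ may depend on $T$. We indicate this
by writing $\P_T$ and $\E_T$, and we set $\Ph_T=\P_T(\,\cdot\,|\,N_T\ge k)$.
Our hypothesis is that
\begin{equation}\label{hyp}
\E_T[L]\to1,\qquad \E_T[L(L-1)]\to\sigma^2\in(0,\infty),\qquad
\lim_{K\to\infty}\sup_T\E_T[L^2\ind_{\{L>K\}}]=0,
\end{equation}
where the first two limits are as $T\to\infty$. Here is the main theorem of
\cite{HJR} (Theorem 3 in the arXiv version).

\begin{thm}[Harris, Johnston and Roberts]\label{main}
Assume \eqref{hyp}, and that $\E_T[L]=1+\mu/T+o(1/T)$ for some $\mu\in\R$. Then
the following hold as $T\to\infty$.
\begin{enumerate}
\item[(i)] Let $s_1,\ldots,s_{k-1}\in(0,1)$ be distinct and let $s_0=0$. Put
$E_j=e^{r\mu(1-s_j)}-1$ if $\mu\ne0$, and $E_j=1-s_j$ if $\mu=0$. Then
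\begin{multline*}
\Ph_T\big(\tilde S_1/T\ge s_1,\ldots,\tilde S_{k-1}/T\ge s_{k-1}\big)\\
\longrightarrow
k\prod_{i=1}^{k-1}\frac{E_i}{E_i-E_0}
+k\sum_{j=1}^{k-1}\frac{E_0E_j}{(E_j-E_0)^2}
\bigg(\prod_{\substack{i=1\\ i\ne j}}^{k-1}\frac{E_i}{E_i-E_j}\bigg)
\log\frac{E_0}{E_j}.
\end{multline*}
\item[(ii)] The split times and the topology are asymptotically independent:
$\Ph_T(C\cap C')-\Ph_T(C)\Ph_T(C')\to0$, uniformly over
$C\in\sigma(S_1,\ldots,S_{k-1})$ and $C'\in\mathcal H$.
\item[(iii)] With $\Ph_T$-probability tending to $1$, every split produces
exactly two blocks. Given $P_i$, with $i\le k-2$ and block sizes
$a_1,\ldots,a_{i+1}$, block $j$ is the next to split with probability tending
to $\frac{a_j-1}{k-i-1}$. Given that a block of size $a$ splits, the left and
right parts have sizes $l$ and $a-l$ with probability tending to
$\frac1{a-1}$, for each $l=1,\ldots,a-1$.
\end{enumerate}
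\end{thm}

\begin{rmk}
Part (iii) is stated in \cite{HJR} in terms of the ordered sizes of the two
parts. We have specified the order as left to right, which is the order by
least element if the sample is renumbered from left to right. Ordering the two
parts by a coin toss gives the same law.
\end{rmk}

\subsection{Convergence in total variation}

For a set $A=\{u_1<\cdots<u_k\}\subset\Nc_t$, define its vector of
\emph{depths} $H(A)$ by
\[
H_i(A)=t-\tau_{u_i\wedge u_{i+1}},\qquad i=1,\ldots,k-1.
\]
Let $H=(H_1,\ldots,H_{k-1})$ be the depths of $\{U_1,\ldots,U_k\}\subset\Nc_T$.
The descendants in $\Nc_T$ of any particle are consecutive, so the genealogy
can be read from $H$ by the following \emph{cutting rule}: line the sample up
from left to right, and cut the $i$th of the $k-1$ gaps at time $T-H_i$. The
pieces at time $t$ are the blocks of $\mathcal P_t$. In particular, the split
times are the numbers $T-H_i$ in increasing order.

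The natural clock for the depths is
\[
\Lambda(t)=\beta\int_0^te^{\gamma h}\,\d h,\qquad\text{where}\quad
\gamma=r(\E_T[L]-1),\quad \beta=\frac r2\,\E_T[L(L-1)].
\]
Here and below we omit the dependence on $T$ of quantities defined from the law
of $L$. On this clock the limit will be the function
\[
g(x)=k\int_0^\infty\frac1{(1+\theta)^2}
\prod_{i=1}^{k-1}\frac{\theta}{(1+\theta x_i)^2}\,\d\theta,
\qquad x\in(0,1)^{k-1},
\]
which is the critical density of \cite{HJR} with time reversed. Integrating in
each coordinate and putting $w=1/\theta$ gives
\begin{equation}\label{cdf}
G(x):=\int_0^{x_1}\!\!\cdots\int_0^{x_{k-1}}g
=k\int_0^\infty\frac1{(1+w)^2}\prod_{i=1}^{k-1}\frac{x_i}{w+x_i}\,\d w.
\end{equation}
Thus $G(1,\ldots,1)=k\int_0^\infty(1+w)^{-k-1}\,\d w=1$, and $g$ is a
probability density.

We deduce Theorem \ref{main} from the next result, in which $T(\E_T[L]-1)$ need
not converge or even be bounded.

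\begin{thm}\label{tv}
Assume \eqref{hyp}, and let $X_i=\Lambda(H_i)/\Lambda(T)$. As $T\to\infty$, the
law of $X=(X_1,\ldots,X_{k-1})$ under $\Ph_T$ converges in total variation to
the law with density $g$.
\end{thm}

\subsection{Informal explanation of the proof}

Where its coordinates are distinct, $H$ has a density, and this density is
symmetric for every offspring law. On that event the gaps are therefore cut in
a uniformly random order, independently of the split times. This accounts for
parts (ii) and (iii) of Theorem \ref{main}.

The density is built from the first derivative of the generating function of
$N_t$ and the second derivative of the generating function of $L$. For given
$\gamma$ and $\beta$, the former is smallest for a birth-death process, where
it is explicit. The latter is only evaluated at points above the probability of
extinction by the relevant time, so it is nearly constant once extinction is
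likely. Inserting these two lower bounds produces $g$, up to a factor that
tends to one.

\section{Comparison to known proofs}\label{sec:discussion}

The change of measure in \cite{HJR} requires $k$ moments, so the proof there
begins with a coupling to a truncated tree, which relies on a near-critical
Yaglom theorem. It goes on to find asymptotics for the factorial moments and
the Laplace transform of the population, and to show that multiple splits, and
the particles born at splits, are negligible. None of these steps is needed
here. Harris, Palau and Pardo \cite{HPP} extended the spine method to
discrete-time processes in varying environments. Boenkost, Foutel-Rodier and
Schertzer \cite{BFS} treated near-critical varying environments using
truncation, a many-to-few formula and the method of moments. They obtain the
limit of the whole population as a metric measure space, which we do not
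attempt. Deterministic time changes like $\Lambda$ appear in all three papers.

Short arguments are known when there is more structure. Lambert
\cite{lambert17} showed that a uniform sample from a binary branching process
is a mixture of Bernoulli samples, using the fact that the depths of the whole
population are then independent. Bocharov and Harris \cite{BH} recently derived
the critical limit law by sampling inside a Brownian excursion. As they point
out, transferring this to Galton-Watson trees requires a justification for
exchanging the sampling and the limit.

The closest work to ours is that of Johnston \cite{johnston}. Proposition
\ref{density} below is the binary case of his Theorem 3.2, written in
left-to-right order, and for $k=2$ it goes back to Lambert \cite{lambert03}.
The beta integral in its proof is also used in \cite{johnston,lambert17} and,
in another variable, in \cite{HJR}. Johnston obtains the scaling limit for a
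fixed critical offspring law, in the sense of finite-dimensional distributions,
from the Kolmogorov-Yaglom theorem and asymptotics for the higher derivatives
of the generating function.

Some further ingredients are borrowed. Coding a tree by consecutive depths is
the basis of coalescent point processes; see Popovic \cite{popovic}. Recursion
at the deepest branch point is a standard way to compute planar moments, as in
Boenkost and Tourniaire \cite{BT}. Identity \eqref{recip} below is the
classical route to Kolmogorov's survival estimate (see \cite{AN} and the shape
function in Kersting \cite{kersting}), and comparison with linear fractional
generating functions was used by Agresti \cite{agresti}. Letting the mean tend
to one at an arbitrary speed is the heavy traffic regime of Fahady, Quine and
Vere-Jones \cite{FQV}. The last step in the proof of Theorem \ref{tv} is
Scheff\'e's argument. What we add is the observation that \eqref{recip} also
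bounds the \emph{derivative} of the generating function from below, and that
one-sided bounds suffice for the whole theorem.

\section{An exact density for the depths}\label{sec:density}

In this section and the next we fix one offspring law, with
$0<\E[L(L-1)]<\infty$. Let $f(z)=\E[z^L]$ and $F_t(z)=\E[z^{N_t}]$ for
$z\in[0,1]$, with primes denoting derivatives in $z$. We take three basic facts
from \cite[Chapter III]{AN}: the process does not explode, and
\begin{equation}\label{basic}
F_{s+t}=F_s\circ F_t,\qquad
\frac{\partial}{\partial t}F_t(z)=r\big(f(F_t(z))-F_t(z)\big).
\end{equation}
Let $\Delta^k_t$ be the set of points of $(0,t)^{k-1}$ with distinct
coordinates, and define
\[
\kappa(h,z)=\frac r2\,f''(F_h(z))\,F_h'(z).
\]

\begin{prop}\label{density}
For every Borel set $B\subset\Delta^k_T$,
\[
\P(N_T\ge k,\ H\in B)
=k\int_B\int_0^1F_T'(z)\prod_{i=1}^{k-1}\big((1-z)\,\kappa(h_i,z)\big)
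\,\d z\,\d h_1\cdots\d h_{k-1}.
\]
\end{prop}

We first count subsets of $\Nc_t$, giving weight $z$ to each particle left out.
This weight factorises over subtrees.

\begin{lem}\label{count}
For $k\ge1$, $t>0$, $z\in(0,1)$ and Borel $B\subset\Delta^k_t$,
\[
\E\bigg[\sum_{A\subset\Nc_t,\ |A|=k}z^{N_t-k}\,\ind_{\{H(A)\in B\}}\bigg]
=F_t'(z)\int_B\prod_{i=1}^{k-1}\kappa(h_i,z)\,\d h_i.
\]
\end{lem}

\begin{proof}
We use induction on $k$. When $k=1$ there are no depths, and the claim is that
$\E[N_tz^{N_t-1}]=F_t'(z)$.

Let $k\ge2$. By additivity we may suppose that the same coordinate, say the
$j$th, is the largest throughout $B$. Suppose that $H(A)\in B$, and let $v$ be
the most recent common ancestor of $A$. Two neighbours in $A$ attain the
maximal depth $t-\tau_v$ exactly when they descend from different children of
$v$, and this happens only at the $j$th gap. So $A$ consists of a set $A'$ of
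$j$ descendants of one child of $v$ and a set $A''$ of $k-j$ descendants of a
later child. Conversely, each choice of $v$, two children, and such subsets
$A'$ and $A''$ of $\Nc_t$ gives a different set $A$, with
\[
H(A)=\big(H(A'),\,t-\tau_v,\,H(A'')\big).
\]

Fix a word $v$, and let $O_v$ be the number of particles of $\Nc_t$ outside the
subtree rooted at $v$. Condition on everything outside that subtree, and on $v$
being born and dying at time $t-h$, where $0<h<t$. The children of $v$ start
independent trees which run for time $h$. The induction hypothesis applies to
the two chosen children, and every other child contributes a factor $F_h(z)$.
Since $\E\big[\binom L2y^{L-2}\big]=f''(y)/2$, the terms belonging to $v$ have
conditional expectation $z^{O_v}W(h)$, where
\[
W(h)=\frac12f''(F_h(z))\,F_h'(z)^2
\int\ind_B(h_1,\ldots,h_{j-1},h,h_{j+1},\ldots,h_{k-1})
\prod_{i\ne j}\kappa(h_i,z)\,\d h_i.
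\]
The lifetime of $v$ is exponential with parameter $r$, and is independent of
$O_v$ and of whether and when $v$ is born. Hence the terms belonging to $v$
have expectation
\[
\int_0^t r\,W(h)\,\E\big[z^{O_v}\ind_{\{v\in\Nc_{t-h}\}}\big]\,\d h.
\]
Now sum over $v$. By the branching property at time $t-h$, and the chain rule
applied to $F_t=F_{t-h}\circ F_h$,
\[
\E\bigg[\sum_{v\in\Nc_{t-h}}z^{O_v}\bigg]
=\E\big[N_{t-h}F_h(z)^{N_{t-h}-1}\big]
=F_{t-h}'(F_h(z))=\frac{F_t'(z)}{F_h'(z)}.
\]
The total is therefore $F_t'(z)\int_0^t rW(h)/F_h'(z)\,\d h$, which is the
required expression with $h_j=h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Given the tree, with $N_T=n\ge k$, each $k$-element subset of $\Nc_T$ is
sampled with probability
\[
\binom nk^{-1}=k\int_0^1(1-z)^{k-1}z^{n-k}\,\d z.
\]
So it suffices to take $t=T$ in Lemma \ref{count}, multiply by $k(1-z)^{k-1}$
and integrate over $z$.
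\end{proof}

\section{Comparison with birth-death processes}\label{sec:BD}

A birth-death process has $f''$ constant. We measure the effect of a
non-constant $f''$ by
\[
\rho(t)=\frac{f''(F_t(0))}{f''(1)}\in[0,1].
\]
Recall that $\gamma=r(f'(1)-1)$ and $\beta=rf''(1)/2$. Since $f''$ and $F_t$
are non-decreasing,
\begin{equation}\label{trivial}
\frac r2f''(F_t(z))\ge\beta\rho(t)\qquad\text{for all }z\in[0,1].
\end{equation}
The next lemma supplies the other two lower bounds that we need. For a
birth-death process the first of them is an equality.

\begin{lem}\label{compare}
For all $t>0$ and $p\in(0,1)$,
\[
F_t'(1-p)\ge\frac{e^{\gamma t}}{(1+p\Lambda(t))^2}
\qquad\text{and}\qquad
\frac{e^{\gamma t}}{\P(N_t>0)}\ge\int_0^t\rho(h)\,\d\Lambda(h).
\]
\end{lem}

\begin{proof}
By Taylor's formula, for $q\in[0,1]$,
\begin{equation}\label{taylor}
r\big(f(1-q)-1+f'(1)q\big)=c(q)q^2,\qquad\text{where}\quad
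c(q)=r\int_0^1(1-y)f''(1-qy)\,\d y.
\end{equation}
The function $c$ is non-increasing, and $\frac r2f''(1-q)\le c(q)\le\beta$.

For $p\in(0,1]$ let $q_t(p)=1-F_t(1-p)$, which is positive and increasing in
$p$. The differential equation in \eqref{basic} becomes
\begin{equation}\label{ode}
\frac{\partial q_t}{\partial t}=\gamma q_t-c(q_t)q_t^2,\qquad q_0=p.
\end{equation}
Thus $e^{\gamma t}/q_t$ has time derivative $e^{\gamma t}c(q_t)$, and
\begin{equation}\label{recip}
\frac{e^{\gamma t}}{q_t(p)}-\frac1p=\int_0^te^{\gamma h}c(q_h(p))\,\d h.
\end{equation}
Taking $p=1$ gives the second inequality, because $q_t(1)=\P(N_t>0)$ and
$c(q_h(1))\ge\beta\rho(h)$.

The right-hand side of \eqref{recip} is non-increasing in $p$. Differentiating
the left-hand side in $p$ therefore gives
\[
\frac1{p^2}-\frac{e^{\gamma t}F_t'(1-p)}{q_t(p)^2}\le0,
\qquad\text{that is,}\qquad
F_t'(1-p)\ge e^{\gamma t}\Big(\frac{pe^{\gamma t}}{q_t(p)}\Big)^{-2}.
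\]
Finally, \eqref{recip} and $c\le\beta$ show that
$pe^{\gamma t}/q_t(p)\le1+p\Lambda(t)$.
\end{proof}

\section{Passing to the near-critical limit}\label{sec:limit}

From now on the offspring law depends on $T$ and satisfies \eqref{hyp}. In
particular $\gamma\to0$ and $\beta\to r\sigma^2/2>0$, and the two previous
sections apply for all large $T$.

\subsection{Asymptotics for $\rho$}

\begin{lem}\label{rho}
If $t_T\to\infty$ as $T\to\infty$, then $\rho(t_T)\to1$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. For any $K>0$ and $\delta\in(0,1)$,
\[
f''(1)-f''(1-\delta)=\E_T\big[L(L-1)\big(1-(1-\delta)^{L-2}\big)\big]
\le K^3\delta+\E_T[L^2\ind_{\{L>K\}}].
\]
By \eqref{hyp} we can therefore fix $\delta$ such that
$f''(1-\delta)\ge(1-\eps)f''(1)$ for all large $T$. Write
$Q(t)=q_t(1)=\P_T(N_t>0)$. It is enough to show that $Q(t_T)<\delta$ for all
large $T$, since then $\rho(t_T)\ge1-\eps$.

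Suppose that $T$ is large and $Q(t_T)\ge\delta$, so that $Q\ge\delta$
throughout $[0,t_T]$. The function $c(q)q^2$ is non-decreasing, by
\eqref{taylor} and the inequality $f'\le f'(1)$. So \eqref{ode} shows that on
this interval
\[
-\frac{\d Q}{\d t}\ge c(\delta)\delta^2-|\gamma|
\ge(1-\eps)\beta\delta^2-|\gamma|.
\]
As $Q$ cannot decrease by more than $1$, we get
$(1-\eps)\beta\delta^2\le|\gamma|+1/t_T$. This fails for all large $T$, because
the left-hand side has a positive limit and the right-hand side tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{tv}}

\begin{proof}
Let $\lambda=\Lambda(T)$. For $x\in(0,1)$, define $h(x)\in(0,T)$ by
$\Lambda(h(x))=\lambda x$, and put $R(x)=\rho(h(x))$. In Proposition
\ref{density} we substitute
\[
z=1-\theta/\lambda\quad(0<\theta<\lambda),\qquad
h_i=h(x_i),\qquad \beta e^{\gamma h_i}\,\d h_i=\lambda\,\d x_i.
\]
By \eqref{trivial} and the first inequality of Lemma \ref{compare},
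\[
(1-z)\,\kappa(h_i,z)\,\d h_i
\ge\frac\theta\lambda\cdot
\frac{\beta\rho(h_i)e^{\gamma h_i}}{(1+\theta x_i)^2}\,\d h_i
=R(x_i)\,\frac{\theta}{(1+\theta x_i)^2}\,\d x_i.
\]
By both inequalities of that lemma,
\[
\frac{F_T'(z)}{\P_T(N_T\ge k)}\,|\d z|
\ge\frac{e^{\gamma T}}{\lambda\,\P_T(N_T>0)}\cdot\frac{\d\theta}{(1+\theta)^2}
\ge\Big(\int_0^1R(y)\,\d y\Big)\frac{\d\theta}{(1+\theta)^2}.
\]
Points with two equal coordinates form a Lebesgue-null set. Multiplying the
bounds above therefore gives $\Ph_T(X\in B)\ge\int_Bg_T$ for every Borel set
$B\subset(0,1)^{k-1}$, where
\[
g_T(x)=\Big(\int_0^1R(y)\,\d y\Big)\Big(\prod_{i=1}^{k-1}R(x_i)\Big)\,
k\int_0^\lambda\frac1{(1+\theta)^2}
\prod_{i=1}^{k-1}\frac\theta{(1+\theta x_i)^2}\,\d\theta\ \le\ g(x).
\]

Now let $T\to\infty$. For each fixed $t$ we have $\Lambda(t)\to r\sigma^2t/2$.
Since $\Lambda$ is increasing, it follows that $\lambda\to\infty$, and then
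that $h(x)\to\infty$ for each $x\in(0,1)$. Lemma \ref{rho} gives $R(x)\to1$,
and hence also $\int_0^1R\to1$. So $g_T\to g$ pointwise, and
$\eta_T:=\int(g-g_T)\to0$ by dominated convergence. For every $B$ we have
\[
\Ph_T(X\in B)\ge\int_Bg-\eta_T.
\]
Since $g$ is a probability density, the same inequality for the complement of
$B$ reads $\Ph_T(X\in B)\le\int_Bg+\eta_T$. The total variation distance is
thus at most $\eta_T$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

\begin{proof}
We begin with (i). The event $(T-H_l)/T\ge s_i$ is the same as
$X_l\le\Lambda(T(1-s_i))/\Lambda(T)$. Since $\gamma T\to r\mu$,
\[
\frac{\Lambda(T(1-s_i))}{\Lambda(T)}
=\frac{\int_0^{1-s_i}e^{\gamma Ty}\,\d y}{\int_0^1e^{\gamma Ty}\,\d y}
\longrightarrow\frac{E_i}{E_0},
\]
whether or not $\mu=0$. The $\tilde S_i$ are the numbers $T-H_l$ in uniformly
random order, $g$ is symmetric and $G$ is continuous. So by Theorem \ref{tv}
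the probability in (i) converges to $G(E_1/E_0,\ldots,E_{k-1}/E_0)$. The
arguments are distinct points of $(0,1)$, and Lemma \ref{integral} in the
appendix turns this into the stated formula.

For (ii) and (iii), let $D$ be the event that $H_1,\ldots,H_{k-1}$ are
distinct. By Theorem \ref{tv}, $\Ph_T(D)\to1$. On $D$ the gaps are cut one at a
time, so every split produces two blocks. Moreover $(P_0,\ldots,P_{k-1})$ is
then determined by two permutations: the order $\pi$ in which the gaps are cut,
and the order $\ell$ in which $U_1,\ldots,U_k$ stand from left to right. The
permutation $\ell$ is uniform and independent of $H$. Given $D$, the vector $H$
has a symmetric density by Proposition \ref{density}, so $\pi$ is uniform and
independent of the order statistics of $H$. Hence, given $D$, the pair
$(\pi,\ell)$ is uniform and independent of $(S_1,\ldots,S_{k-1})$. Conditioning
on $D$ changes any probability by at most $\Ph_T(D^c)$, so the difference in
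(ii) is at most $3\Ph_T(D^c)$ in absolute value. This proves (ii).

Given $D$, $\ell$ and the first $i$ gaps to be cut, the next cut is uniform
among the remaining $k-i-1$ gaps. A block of size $a$ contains $a-1$ of these,
so it splits next with probability $\frac{a-1}{k-i-1}$. If it does, then each
of its gaps is cut with probability $\frac1{a-1}$, and cutting the $l$th leaves
$l$ particles on the left and $a-l$ on the right. The law of $(\pi,\ell)$ given
$D$ does not depend on $T$, and $\Ph_T(D)\to1$, so these values are also the
limits of the conditional probabilities under $\Ph_T$. This proves (iii).
\end{proof}

\appendix
\section{An integral}

It remains to evaluate \eqref{cdf}. All indices below run over $1,\ldots,k-1$.

\begin{lem}\label{integral}
If $x_1,\ldots,x_{k-1}\in(0,1)$ are distinct, then
\[
G(x)=k\prod_i\frac{x_i}{x_i-1}
+k\sum_j\frac{x_j}{(x_j-1)^2}\bigg(\prod_{i\ne j}\frac{x_i}{x_i-x_j}\bigg)
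\log\frac1{x_j}.
\]
\end{lem}

\begin{proof}
Let $c_j=\prod_{i\ne j}x_i/(x_i-x_j)$. Then
\begin{equation}\label{pf}
\prod_i\frac{x_i}{w+x_i}=\sum_jc_j\,\frac{x_j}{w+x_j},
\end{equation}
since both sides are rational functions of $w$ that vanish at infinity and have
the same simple poles and residues. For $y\in(0,1)$,
\begin{align*}
\int_0^\infty\frac{y\,\d w}{(1+w)^2(w+y)}
&=\int_0^\infty\bigg[\frac{y}{(y-1)(1+w)^2}
+\frac y{(y-1)^2}\Big(\frac1{w+y}-\frac1{w+1}\Big)\bigg]\d w\\
&=\frac y{y-1}+\frac y{(y-1)^2}\log\frac1y.
\end{align*}
Insert \eqref{pf} into \eqref{cdf} and apply this with $y=x_j$. The logarithmic
terms are as claimed. The other terms sum to $k\sum_jc_jx_j/(x_j-1)$, which
equals $k\prod_ix_i/(x_i-1)$ by \eqref{pf} at $w=-1$.
\end{proof}

\end{document}
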